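# A short proof of Liu's algorithmic Littlewood–Richardson rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu's algorithm deforms a skew diagram $\lambda/\mu$ into partitions, and it reaches $\nu$ in exactly $c^\lambda_{\mu\nu}$ ways. We prove this with one lemma about two adjacent rows and an induction on the number of rows. The row lengths seen during a run directly record a Littlewood–Richardson tableau of shape $\lambda/\nu$ and weight $\mu$.

## 1. The theorem

We view a diagram as a sequence of rows, numbered from the top, and a row as the set of columns it occupies. Partitions are padded with zeros and diagrams with empty rows. An *interval* is a set $(a,b]=\{a+1,\dots,b\}$ with $0\le a\le b$; it is empty if $a=b$. Thus row $i$ of $\lambda/\mu$ is $(\mu_i,\lambda_i]$.

Let $l(R)$ and $r(R)$ be the least and greatest elements of a row $R$, with $l(\emptyset)=\infty$ and $r(\emptyset)=0$. Write $l_i$ and $r_i$ for their current values on row $i$.

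**The algorithm** [4, Algorithm 1]. Start with $\lambda/\mu$. While some $i>1$ has $l_{i-1}>l_i$, take the largest such $i$ and perform one of the following steps. If both are allowed, choose either.

* **Step A**, allowed if $r_i\ge l_{i-1}-1$ or row $i-1$ is empty. Move the boxes of row $i$ in columns less than $l_{i-1}$ up to row $i-1$.
* **Step B**, allowed if $r_i<r_{i-1}$. In each row $h\ge i$ with $l_h=l_i$, move the box in column $l_h$ to column $r_h+1$.

When the loop stops, justify the rows to the right.

A *run* is a sequence of Steps A and B continued until the loop stops. The final justification involves no choice and preserves row lengths. We therefore omit it, and call the final sequence of row lengths the *output* of the run.

**Theorem 1** (Liu [4, Theorem 3.1]). *For partitions $\mu\subseteq\lambda$ and $\nu$, the number of runs on $\lambda/\mu$ with output $\nu$ is $c^\lambda_{\mu\nu}$.*

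Here $c^\lambda_{\mu\nu}$ is the coefficient of $\sigma_\lambda$ in the product $\sigma_\mu\sigma_\nu$ of Schubert classes, or equivalently of $s_\lambda$ in the product $s_\mu s_\nu$ of Schur functions. These products are commutative, so $c^\lambda_{\mu\nu}=c^\lambda_{\nu\mu}$.

An *LR tableau* is a semistandard skew tableau satisfying the *ballot condition*: when the rows are read from top to bottom, each from right to left, every initial segment has at least as many $m$'s as $(m+1)$'s, for every $m$. Our only outside input is the classical rule, on which Liu's proof also rests.

**Classical Littlewood–Richardson rule** [2, §5.2 and §9.4]. *The number of LR tableaux of shape $\lambda/\nu$ and weight $\mu$ is $c^\lambda_{\nu\mu}$.*

### Previous work

The algorithm is Liu's translation of Coskun's geometric rule [1]. Related degeneration rules are due to Vakil [7] and Knutson [3], and a noncommutative version of the geometric rule appears in [6]. Liu remarks, without giving details, that Theorem 1 can be deduced from Coskun's degenerations.

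The simplest proof I know of in the literature is Liu's bijection with LR tableaux of shape $\nu^\vee/\mu$ and weight $\lambda^\vee$, where $\vee$ denotes the complement in a rectangle. Besides the classical rule, it uses:

* a second algorithm, acting on labelled rectangles, and a comparison of the two algorithms;
* an alternative characterization of LR tableaux (Proposition 3.2 of [4]);
* an argument that the second algorithm produces LR tableaux (Lemma 3.3);
* a separate argument that it produces each one exactly once (Lemma 3.4);
* the symmetry $c^\lambda_{\mu\nu}=c^{\nu^\vee}_{\mu\lambda^\vee}$.

### What is new

We give a direct bijection between runs with output $\nu$ and LR tableaux of shape $\lambda/\nu$ and weight $\mu$. With this choice of tableaux, none of the five items above is needed. The choices in a run and the choices in a tableau are parametrized by the same integers, subject to the same inequalities. There is therefore no inverse map to construct. Empty rows, whether initial or created during a run, are covered.

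The order in which the algorithm sweeps through the rows was noted by Liu [4, Observation 8]. Describing LR tableaux by linear inequalities is standard; see [5, §3].

## 2. Two adjacent rows

Call a sequence of rows *nested* if each contains the next. Given an integer $c\ge0$, define the *indent* of an interval $R$ by
$$d(R)=d_c(R)=\max(r(R),c)-|R|.$$
This is the number of columns to the left of $R$ once $R$ has been pushed right, if necessary, to reach column $c$. Equivalently,
$$d(R)=\max\bigl(l(R)-1,\ c-|R|\bigr)\ \text{ if } R\neq\emptyset,\qquad d(\emptyset)=c. \tag{1}$$
In particular, $d(R)\le c$ means that $R$ is empty or $l(R)\le c+1$.

**Lemma.** *Suppose that row $j$ is $C=(c,e]$, where $c\le e$, and that the rows below it are nested intervals in $(0,e]$ of indent at most $c$. Let $R$ be row $j+1$ and let $p=|R|$. Run the algorithm until row $j+1$ is contained in row $j$, and call this possibly empty sequence of steps* turn $j$.

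*The possible turns correspond bijectively to the integers $t$ with*
$$d(R)\le t\le\min(c,\ e-p). \tag{2}$$
*After the turn corresponding to $t$:*

* (a) *row $j$ is an interval of length $e-t$ and indent $t$ that contains all lower rows;*
* (b) *row $j+1$ is $(c,t+p]$, and $c\le t+p$;*
* (c) *the rows below row $j+1$ are nested intervals in $(0,t+p]$, their lengths are unchanged, and each of their indents $x$ has become $\max(x,t)$.*

*Proof.* The lower rows are nested, so no $i>j+1$ has $l_{i-1}>l_i$. If row $j+1$ is not contained in $C$, then $l_{j+1}\le c<l_j$, so the algorithm acts at $i=j+1$. Step B slides row $j+1$ one column to the right, together with the lower rows that share its left end. This preserves the hypotheses of the lemma. Step A lifts the boxes of row $j+1$ in columns at most $c$ and ends the turn.

A turn therefore slides $R$ to a translate $S$ and then replaces $C,S$ by $C\cup S,\ C\cap S$. (If $S\subseteq C$, the replacement changes nothing and no Step A is taken.) The turn is determined by $S$. We claim that $S\mapsto t=d(S)$ is the required bijection.

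Suppose that $C$ and $R$ are nonempty. When row $j+1$ is $(t,t+p]$, the turn can continue with Step B exactly when $t<c$ and $t+p<e$. So the reachable positions are those with $l(R)-1\le t\le\min(c,e-p)$. The turn can end at such a position exactly when $t+p\ge c$: for $t<c$ this is the condition for Step A, and for $t=c$ the turn is already over. By (1), these conditions together are (2), and $d(S)=t$.

If $C$ or $R$ is empty, no Step B occurs, and there is exactly one turn, with $S=R$. The two bounds in (2) then coincide. Both equal $c$ if $R$ is empty, and both equal $c-p$ if $C$ is empty. This proves the claim.

In all cases $t+p=\max(r(S),c)$. Hence $C\cap S=(c,t+p]$, and $C\cup S$ is an interval of length
$$(e-c)+p-(t+p-c)=e-t.$$
Its indent is $t$, because $\max(r(C\cup S),c)=e$. The rows below row $j+1$ are nested inside $S\subseteq(0,t+p]$. Each such row $Q$ has been translated so that its left end is $\max(l(Q),l(S))$. Since $|Q|\le|S|$, formula (1) shows that its new indent is $\max(d(Q),t)$. ∎

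## 3. The bijection

Let $\mathrm{LR}(\lambda,\mu)$ be the set of LR tableaux of weight $\mu$ and shape $\lambda/\nu$, for any $\nu$. By the classical rule and $c^\lambda_{\nu\mu}=c^\lambda_{\mu\nu}$, the following statement implies Theorem 1.

**Theorem 2.** *For $\mu\subseteq\lambda$, there is a bijection between runs on $\lambda/\mu$ and $\mathrm{LR}(\lambda,\mu)$ with the following property. The run corresponding to a tableau $T$ of shape $\lambda/\nu$ ends with nested intervals $F_1\supseteq F_2\supseteq\cdots$, and for all $j\ge1$,*
$$|F_j|=\nu_j,\qquad d_{\mu_1}(F_j)=\text{the number of 1's in rows } 1,\dots,j \text{ of } T.$$

*Proof.* We induct on the number $k$ of nonzero parts of $\lambda$. The case $k=0$ is trivial. For $k\ge1$, put $c=\mu_1$, $\bar\lambda=(\lambda_2,\lambda_3,\dots)$ and $\bar\mu=(\mu_2,\mu_3,\dots)$. We continue to number the rows of $\bar\lambda$ by $2,3,\dots$.

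The first row of a tableau $T\in\mathrm{LR}(\lambda,\mu)$ contains only 1's. So erasing all 1's and lowering the other entries by one gives a tableau $\bar T\in\mathrm{LR}(\bar\lambda,\bar\mu)$. On the other side, the algorithm always takes the largest $i$, so every run on $\lambda/\mu$ begins with a complete run on $\bar\lambda/\bar\mu$ in rows $2,3,\dots$.

Fix $\bar T\in\mathrm{LR}(\bar\lambda,\bar\mu)$ and the run on $\bar\lambda/\bar\mu$ that corresponds to it by induction. It suffices to match the extensions of $\bar T$ with the continuations of this run. Let $(p_2,p_3,\dots)$ be the inner shape of $\bar T$ and put $p_1=\lambda_1$, so that $(p_1,p_2,\dots)$ is a partition with $p_{k+1}=0$. Let $u_j$ be the number of 1's of $\bar T$ in rows $2,\dots,j$. Put $t_0=0$.

**Extending the tableau.** An extension $T$ is determined by the numbers $t_j$ of 1's in its first $j$ rows, for $1\le j\le k$. Its inner shape is given by
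$$\nu_j=p_j-(t_j-t_{j-1}).$$
It is a semistandard skew tableau exactly when the 1's form a horizontal strip, that is, when $p_{j+1}\le\nu_j\le p_j$ for all $j$. The only new ballot condition compares 1's with 2's. There are $u_{j+1}$ entries 2 in the first $j+1$ rows, and in each row the 2's are read before the 1's. So this condition says $t_j\ge u_{j+1}$. The extensions therefore correspond to the integer solutions of
$$\max(t_{j-1},\,u_{j+1})\le t_j\le t_{j-1}+p_j-p_{j+1}\quad(1\le j\le k),\qquad t_k=c. \tag{3}$$

**Continuing the run.** By induction, the fixed run leaves nested intervals $R_2\supseteq R_3\supseteq\cdots$ with $|R_j|=p_j$ and $d_{\mu_2}(R_j)=u_j$. Since $u_j\le\mu_2\le c$, we have
$$d_c(R_j)=\max(u_j,\ c-p_j)\le c.$$
Also $r(R_2)\le u_2+p_2=\lambda_2\le\lambda_1$, and row 1 is $(c,\lambda_1]=(c,t_0+p_1]$. So the Lemma applies with $j=1$. By (b) and (c), it then applies with $j=2,\dots,k$ in succession.

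Let $t_j$ be the parameter of turn $j$. When turn $j$ begins, (b) and (c) show inductively that row $j$ is $(c,\ t_{j-1}+p_j]$, and that row $j+1$ has length $p_{j+1}$ and indent $\max(t_{j-1},d_c(R_{j+1}))$. By (2), the possible sequences of $k$ turns correspond to the integer solutions of
$$\max(t_{j-1},\,u_{j+1},\,c-p_{j+1})\le t_j\le\min(c,\ t_{j-1}+p_j-p_{j+1})\quad(1\le j\le k). \tag{4}$$

After turn $j$, row $j$ is an interval containing all lower rows. Later turns leave row $j$ alone and preserve this containment, because Step A keeps boxes in their columns and Step B moves them right but not beyond column $r_{i-1}$. Hence the rows are nested after turn $k$, and the run is complete. By (a), row $j\le k$ ends with length $t_{j-1}+p_j-t_j=\nu_j$ and indent $t_j$. The remaining rows are empty and have indent $c$. These are the values required by the theorem.

**The systems (3) and (4) are equivalent.** Taking $j=k$ in (4) gives $t_k=c$, so (4) implies (3). Conversely, under (3) the sequence $t_j$ weakly increases to $c$, and the sequence $t_j+p_{j+1}$ weakly decreases to $c$. Thus $c-p_{j+1}\le t_j\le c$, which gives (4).

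Matching each extension with the continuation having the same $t_1,\dots,t_k$ completes the induction. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Reading the tableau from a run

Unwinding the induction gives the bijection explicitly. For $0\le m\le k$, pause the run at the first moment when $l_{m+1}\le l_{m+2}\le\cdots$. Let $\lambda^{(m)}$ consist of $\lambda_1,\dots,\lambda_m$ followed by the current lengths of rows $m+1,m+2,\dots$. Then
$$\nu=\lambda^{(0)}\subseteq\lambda^{(1)}\subseteq\dots\subseteq\lambda^{(k)}=\lambda,$$
and the tableau has entry $m$ in the boxes of $\lambda^{(m)}/\lambda^{(m-1)}$.

For example, here is a run for $\lambda=(4,4,3,2)$ and $\mu=(2,1)$.

| Step | Row 1 | Row 2 | Row 3 | Row 4 | Shape recorded |
|---|---|---|---|---|---|
| start | $(2,4]$ | $(1,4]$ | $(0,3]$ | $(0,2]$ | $\lambda^{(2)}=(4,4,3,2)$ |
| A at $i=3$ | $(2,4]$ | $(0,4]$ | $(1,3]$ | $(0,2]$ | |
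| B at $i=4$ | $(2,4]$ | $(0,4]$ | $(1,3]$ | $(1,3]$ | $\lambda^{(1)}=(4,4,2,2)$ |
| A at $i=2$ | $(0,4]$ | $(2,4]$ | $(1,3]$ | $(1,3]$ | |
| A at $i=3$ | $(0,4]$ | $(1,4]$ | $(2,3]$ | $(1,3]$ | |
| A at $i=4$ | $(0,4]$ | $(1,4]$ | $(1,3]$ | $(2,3]$ | $\lambda^{(0)}=(4,3,2,1)$ |

The corresponding LR tableau is
$$\begin{matrix}\cdot&\cdot&\cdot&\cdot\\ \cdot&\cdot&\cdot&1\\ \cdot&\cdot&2\\ \cdot&1\end{matrix}$$
The final indents $0,1,1,2$ count the 1's in its first one, two, three and four rows.
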